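# Heat Kernel Coherent States in Gauge Theory: Ehrenfest Theorems off the Diagonal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thiemann and Winkler showed that expectation values of holonomies, fluxes and the volume in heat kernel coherent states tend to their classical values as the classicality parameter $t$ tends to zero. Path integrals need more: matrix elements between different states, measured against an exponentially small overlap. For every compact connected gauge group and every finite graph we prove the following.

i) Let $A$ be built from holonomies, fluxes, powers of the volume and nested commutators. In a $t$-independent neighbourhood of any non-degenerate point, $\langle\psi_z,A\psi_w\rangle/\langle\psi_z,\psi_w\rangle$ has an expansion that is accurate to $O(e^{-c/t})$ after optimal truncation. Its leading term is the classical function at a complex phase space point.

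ii) The same holds with a finite time evolution inserted, for instance by the graph-preserving Lorentzian Hamiltonian. The complex point is then replaced by a complex trajectory.

iii) Near a generic degenerate geometry, the volume obeys the Ehrenfest property whenever the decay exponent of the overlap is less than the sum of two tunnelling exponents. This threshold is sharp. Beyond it there are non-degenerate pairs for which the quotient diverges exponentially.

## 1 Introduction

Quantum general relativity describes geometry by holonomies and fluxes on graphs. Since there is no background to expand around, its classical limit has to be extracted from suitable states. The usual choice is Hall's heat kernel family $\psi_g$ [2], carried over to gauge theory in [3]. The label $g$ is a phase space point, and a parameter $t\propto\hbar$ sets the width.

The main obstacle is the volume operator $\hat V_v=|\hat Q_v|^{1/2}$, where $\hat Q_v$ is cubic in the fluxes at the vertex $v$ [4]. It is not analytic at zero volume and has not been diagonalized, yet the Hamiltonian is built from nested commutators with it [5]. The results available so far are these.

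- i) *Expectation values.* For $G=U(1),SU(2)$, Thiemann and Winkler [1] obtained the classical limit of polynomials, of the volume and of commutators. For holonomies and fluxes they also estimated off-diagonal matrix elements relative to the overlap.
- ii) *Corrections.* Giesel and Thiemann [6] extended the treatment of the volume to any finite order in $t$. First order corrections were computed in [7]. For Abelian groups, fractional powers can be expressed through Kummer functions [8].
- iii) *Off-diagonal expansions.* The path integral of Han and Liu [9] involves the quotients $\langle\psi_z,A\psi_w\rangle/\langle\psi_z,\psi_w\rangle$. Li and Liu [10] recently proposed an expansion of this quotient for the volume, around the corresponding quotient for $\hat Q_v$, and tested it numerically. They assume that the latter does not vanish. Their error estimate replaces the quotient for the Taylor remainder, itself a non-polynomial operator, by its classical value.

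This leaves a basic question: *for which pairs $z\neq w$ is the quotient actually classical?* The overlap is of size $e^{-D/t}$ with $D>0$, so an error $O(t^N)$ in the matrix element gives no information. The spectrum near zero volume contributes exponentially little to expectation values, but it may dominate here.

Theorem 3.1 and Corollary 3.1 give an unconditional answer in neighbourhoods that do not shrink with $t$. They cover all compact connected groups, all nested commutators and finite times, with exponentially small errors. Theorem 4.1 determines how far such a neighbourhood can extend near a degenerate geometry. It also shows that non-vanishing of the quotient for $\hat Q_v$ at a given pair does not guarantee even the leading term of the expansion in [10].

We use the analytic symbols of Boutet de Monvel–Krée and Sjöstrand [11] and the Gaussian beam construction [12]. Exponentially accurate wave packets for Schrödinger operators are due to Hagedorn and Joye [13]. Toeplitz operators with analytic symbols, and their complex Lagrangian states, are treated in [14]. Those results concern operators given by analytic symbols, whereas $|\hat Q_v|^{1/2}$ is a singular function of a non-elliptic operator. Our Lemma 3.3 bridges this gap by taking the Taylor expansion of [6] to an order proportional to $1/t$. The nearest analogue of Section 4 is the study of spectral projectors of circle actions in [15]; we make no periodicity assumption.

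The article is organized as follows. Section 2 fixes the kinematics and the class of operators. Section 3 proves the Ehrenfest theorems, and Section 4 finds their range of validity for the volume. Appendix A treats $G=U(1)$, where everything is explicit, and may be read first.

## 2 Kinematical Structure

### 2.1 Classical Theory

Let $G\subset U(n)$ be compact and connected, and let $\gamma$ be a finite graph. We regard $K=G^{|E(\gamma)|}$ as one group of block diagonal unitary matrices, of dimension $d$. Its Lie algebra $\mathfrak k$ carries the product $Y\cdot Y'=-c_G\operatorname{tr}(YY')$, $c_G>0$, extended complex bilinearly. We write $Y^2=Y\cdot Y$. The conventions of [1] correspond to $SU(2)$ with $c_G=2$.

For an orthonormal basis with $[Y_a,Y_b]=f_{abc}Y_c$, put
$$X_aF(h)=\partial_sF(e^{sY_a}h)|_{s=0},\qquad X_{d+a}F(h)=\partial_sF(he^{-sY_a})|_{s=0}.$$
Phase space consists of the points $m=(u,p)\in K\times\mathfrak k$, with
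$$\{p_a,F(u)\}=X_aF,\qquad \{p_a,p_b\}=-f_{abc}p_c .$$
The fluxes at the other ends of the edges are $p_{d+a}=-(\mathrm{Ad}_{u^{-1}}p)_a$. Greek indices $\mu$ run from $1$ to $2d$. We identify $m$ with its label $g=e^{-ip}u\in K^{\mathbb C}$.

Two labels $z,w$ close to $g$ determine a complex point $m(z,w)=(U,P)$ close to $m$, by
$$e^{-2iP}=wz^*,\qquad U=e^{iP}w. \tag{2.1}$$
Here $z^*$ is the matrix adjoint. The solution is locally unique and holomorphic in $(z^*,w)$, because $\mathrm{ad}(ip)$ has real eigenvalues. On the diagonal, $m(g,g)=m$.

### 2.2 Quantum Theory

On $L^2(K)$ the fluxes are $\hat p_\mu=itX_\mu$. The operator $\hat p^2=\sum_{a\le d}\hat p_a^2=-t^2\Delta$ commutes with all of them. We set $\|\phi\|_s=\|(1+\hat p^2)^s\phi\|$ for $s\in\mathbb N$. The coherent states are
$$\psi_w(h)=\rho_t(wh^{-1}),$$
where $\rho_t$ is the analytically continued kernel of $e^{t\Delta/2}$. As in [1], they are not projected onto gauge invariant states.

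A *flux polynomial* $\hat Q$ is a formally self-adjoint polynomial in the $\hat p_\mu$ with $t$-independent coefficients. It is Hermitian on each eigenspace of $\Delta$, which defines $f(\hat Q)$. We write $Q$ for the corresponding classical polynomial.

**Definition 2.1.** The *generators* are the multiplications by matrix elements of finite-dimensional representations of $K$, and the operators $f(\hat Q)$ with $f$ a polynomially bounded function on $\mathbb R$. An operator $A$ is *admissible* if it is obtained from generators by finitely many sums, products, multiplications by constants or by $t$, and brackets $[\,\cdot\,,\cdot\,]/(it)$. It is *regular at $m$* if every $f$ that occurs is analytic near the corresponding value $Q(m)$. Its classical counterpart $A_{\rm cl}$ is the same expression with Poisson brackets and with $t=0$.

The volume and the graph-preserving Euclidean and Lorentzian Hamiltonians of [5] are admissible. They are regular wherever the vertex volumes they contain are non-zero. Every admissible operator satisfies, for some $l$ and all $t\le1$,
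$$\|A\phi\|_s\le C_s\,t^{-l}\|\phi\|_{s+l}. \tag{2.2}$$

From now on $t$ is small. All neighbourhoods, and the positive constants $C,c$, are independent of $t$ and may change from line to line.

## 3 Ehrenfest Theorems

We isolate a class of wave packets containing the coherent states, show that admissible operators and time evolution preserve it, and then take scalar products.

### 3.1 Wave Packets

An *analytic symbol* is a family $a(y;t)$, holomorphic in $y$ on a fixed neighbourhood, with holomorphic coefficients $a_k$ such that
$$\Big|a-\sum_{k<N}t^ka_k\Big|\le C^{N+1}N!\,t^N\qquad\text{for all }N\ge0. \tag{3.1}$$
We use two standard facts; see Chapters 1 and 2 of Sjöstrand [11].

**(A)** Analytic symbols are closed under sums, products, derivatives and division by a symbol with $a_0\ne0$. Any sequence with $|a_k|\le C^{k+1}k!$ is realized by $\sum_{k<\epsilon/t}t^ka_k$ for small $\epsilon$. All coefficients vanish if and only if $a=O(e^{-c/t})$.

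**(B)** Let $\varphi(h,\lambda)$ be holomorphic near $(u,\lambda_0)$, with $d_h\varphi(u,\lambda_0)=0$. Let $\chi$ be a cutoff on $K$ equal to one near $u$, and suppose that on its support
$$\operatorname{Re}\varphi(h,\lambda_0)\le\operatorname{Re}\varphi(u,\lambda_0)-c\operatorname{dist}(h,u)^2 .$$
For $\lambda$ near $\lambda_0$ there is a unique critical point $h_c(\lambda)$ near $u$. For every analytic symbol $a$,
$$\int\chi\, e^{\varphi/t}a\,dh=t^{d/2}e^{\varphi(h_c,\lambda)/t}\,b(\lambda;t),$$
where $b$ is an analytic symbol and $b_0$ is $a_0(h_c,\lambda)$ times a non-zero factor independent of $a$.

Fix $m_0=(u_0,p_0)$ with label $g_0$, and put $\nu=p_0^2/2$. A family $\phi_{w,t}\in C^\infty(K)$ is *negligible* if, for each $s$, we have $\|\phi\|_s=O(e^{(\nu-c)/t})$ for $w$ in some neighbourhood of $g_0$. By (2.2), admissible operators preserve negligibility.

**Definition 3.1.** A *phase at* $m=(u,p)$ is a function $S(h,w)$, holomorphic near $(u,g_0)$, such that $iX_aS(u,g_0)=p_a$ and
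$$\operatorname{Re}S(h,g_0)\le\nu-c\operatorname{dist}(h,u)^2$$
for $h\in K$ near $u$, with equality at $u$. A *wave packet at $m$* is a family that differs negligibly from $\chi e^{S/t}a$. Here $a(h,w;t)$ is an analytic symbol, the *amplitude*, and $\chi$ is a cutoff of small support equal to one near $u$.

The choice of $\chi$ does not matter.

**Lemma 3.1.** *The family $t^{d/2}\psi_w$ is a wave packet at $m_0$ with $a_0\ne0$. Its phase is $S=Z^2/2$, where $e^{-iZ}=wh^{-1}$ and $Z$ is near $p_0$. Moreover $iX_aS=Z_a$.*

*Proof of Lemma 3.1.* Let $\mathfrak t$ be a Cartan subalgebra and $\mathcal L\subset\mathfrak t$ the kernel of the exponential map. Let $\alpha$ run over the positive real roots, with half sum $\varrho$. For $Z\in\mathfrak t^{\mathbb C}$, Poisson summation gives [16]
$$\rho_t(e^{-iZ})=C_K\,t^{-d/2}e^{t\varrho^2/2}\sum_{l\in\mathcal L}\frac{e^{(Z+il)^2/2t}}{j(Z+il)},\qquad j(Z)=\prod_\alpha\frac{\sinh(\alpha(Z)/2)}{\alpha(Z)/2}. \tag{3.2}$$
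The function $j$ extends to an entire invariant function on $\mathfrak k^{\mathbb C}$, positive on $\mathfrak k$.

The poles of the individual terms are harmless. After multiplication by $\prod_\alpha\sinh(\alpha(Z)/2)$, each term is a polynomial times a Gaussian. This factor can be divided out again by the maximum principle on small circles avoiding its zeros, at an arbitrarily small cost in the exponent. Estimates pass from $\mathfrak t^{\mathbb C}$ to general arguments by conjugation invariance and the density of semisimple elements.

A semisimple $Z$ near $p_0$ is conjugate to some $Z'\in\mathfrak t^{\mathbb C}$. By continuity of eigenvalues, $|\operatorname{Im}Z'|$ is small and $|\operatorname{Re}Z'|$ is close to $|p_0|$. Since
$$\operatorname{Re}(Z'+il)^2=|\operatorname{Re}Z'|^2-|\operatorname{Im}Z'+l|^2,$$
the terms with $l\neq0$ sum to $O(e^{(\nu-c)/t})$. This gives the asserted form near $u_0$, with amplitude $C_Ke^{t\varrho^2/2}/j(Z)$.

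For $x\in K^{\mathbb C}$ with eigenvalues $\lambda_i$, define the continuous function
$$n(x)=\tfrac12c_G\sum_i\big[(\log|\lambda_i|)^2-(\operatorname{Arg}\lambda_i)^2\big].$$
By (3.2), $|\rho_t(x)|\le C_\eta e^{(n(x)+\eta)/t}$ on compact sets, for every $\eta>0$. The singular values of $x=g_0h^{-1}$ are the eigenvalues of $e^{-ip_0}$. Weyl's majorization of eigenvalues by singular values therefore gives $n(x)\le\nu$. Equality forces the eigenvalues to equal the singular values. Then $x$ is positive, so $h=u_0$. Hence $\psi_w$ is negligible away from $u_0$. All these bounds hold on complex neighbourhoods, so Cauchy's inequality controls the derivatives.

Finally, along $h\mapsto e^{sY}h$ we have $\dot Z=-i\omega(1-e^{-\omega})^{-1}Y$ with $\omega=\mathrm{ad}(-iZ)$. Thus
$$\dot S=-iZ\cdot Y,\qquad \ddot S=-Y\cdot\tfrac\omega2\coth\tfrac\omega2\,Y .$$
At $Z=p_0$ the operator $\omega$ is Hermitian, so $\ddot S\le-Y^2$. $\Box$

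### 3.2 Non-Polynomial Operators

Use holomorphic coordinates $y$ near $u$. A formal series $L=\sum t^kL_k$ is a *Gevrey operator* if, on a fixed neighbourhood,
$$L_k=\sum_{|\alpha|\le k}c_{k\alpha}(y,w)\,\partial_y^\alpha,\qquad|c_{k\alpha}|\le C^{k+1}(k-|\alpha|)!,$$
with holomorphic coefficients. Write $\|\cdot\|_{\Omega\to\Omega'}$ for the operator norm between spaces of bounded holomorphic functions. If the polydisc $\Omega'$ arises from $\Omega$ by reducing the radii by $\delta\le1$, Cauchy's inequality gives
$$\|L_k\|_{\Omega\to\Omega'}\le C^{k+1}k!\,\delta^{-k}. \tag{3.3}$$

Conversely, suppose that $L_k$ has order at most $k$ and that $\|L_k\|_{\Omega\to\Omega'}\le C^{k+1}k!$ for one pair of neighbourhoods. Evaluating $L_k(y-y')^\alpha/\alpha!$ at $y=y'$ shows that $L$ is a Gevrey operator on $\Omega'$.

Since $i!\,j!\le(i+j)!$ and $[L_i,L'_j]$ has order at most $i+j-1$, the class is closed under products and under $[L,L']/(it)$. It is also invariant under coordinate changes and under conjugation by non-vanishing functions.

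We need cutoffs $\chi_N$ that equal one on a fixed ball around $u$, are supported in a fixed larger ball, and satisfy
$$|\partial^\alpha\chi_N|\le(CN)^{|\alpha|}\qquad\text{for }|\alpha|\le N .$$
They exist by [17, Theorem 1.4.2].

**Lemma 3.2.** *Let $S$ be a phase at $m$, let $q=Q(m)$, and put $M_n(t)=e^{-S/t}(\hat Q-q)^ne^{S/t}$. For every $\theta>0$ there are arbitrarily small neighbourhoods $\Omega'\Subset\Omega$ of $(u,g_0)$ and an $\epsilon>0$ such that*
$$\|M_n(t)\|_{\Omega\to\Omega'}\le\theta^n\qquad\text{for complex }t\text{ with }n|t|\le\epsilon. \tag{3.4}$$
*Moreover, take the $\chi_N$ supported in $\Omega'$. If $t>0$, $Nt$ is sufficiently small and $n\deg Q+2s\le N$, then pointwise on $K$*
$$\big|(1+\hat p^2)^s(\hat Q-q)^n(\chi_Ne^{S/t}a)\big|\le C_s\,\theta^n\,|e^{S/t}|\,\sup_\Omega|a|. \tag{3.5}$$

*Proof of Lemma 3.2.* Put $x_\mu=\hat p_\mu-p_\mu(m)$. Then $(\hat Q-q)^n$ is a combination of words in the $x_\mu$ of lengths between $n$ and $n\deg Q$. The moduli of its coefficients sum to at most $C_Q^n$.

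Let $h_s$ be the point reached from $h$ by following $X_{\mu_1},\dots,X_{\mu_l}$ for the complex times $s_1,\dots,s_l$. Then
$$x_{\mu_1}\cdots x_{\mu_l}F(h)=(it)^l\,\partial_{s_1}\cdots\partial_{s_l}\Big[e^{i\sum_ks_kp_{\mu_k}(m)/t}F(h_s)\Big]_{s=0}. \tag{3.6}$$

Given $\vartheta>0$, choose $\Omega$ so that $|iX_\mu S-p_\mu(m)|\le\vartheta$ on it. For $|s_k|\le|t|/\vartheta$ and $l|t|$ small, paths starting in $\Omega'$ stay in $\Omega$. Hence
$$\Big|S(h_s)-S(h)+i\sum_ks_kp_{\mu_k}(m)\Big|\le l|t|.$$
Cauchy's inequality in (3.6), with $F=e^{S/t}a$, bounds the word by $(e\vartheta)^l|e^{S(h)/t}|\sup|a|$.

If $\chi_N$ is present and $l\le N$, replace it by its Taylor polynomial of degree $N$ at $h$. This does not change (3.6). At $h_s$ the polynomial is bounded by $\exp(CNlt/\vartheta)\le e^l$, provided $Nt$ is small.

Choosing $e^2\vartheta\le\min(1,\theta/C_Q)$ proves both claims, since $1+\hat p^2$ is a fixed quadratic polynomial in the $x_\mu$. $\Box$

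**Lemma 3.3.** *Let $A$ be admissible and regular at $m$, and let $S$ be a phase at $m$. There is a Gevrey operator $L$ with the following properties.*

*(a) $A$ maps a wave packet with phase $S$ and coefficients $a_k$ to one with phase $S$ and coefficients $\sum_{i+j=k}L_ia_j$.*

*(b) Let $\ell_k(h,\eta)$ be the part of order $k$ of $L_k$, with $iX_a$ replaced by $\eta_a$. Then $\sum_k\ell_k$ is the Taylor series in $\eta$ of $A_{\rm cl}(h,iXS+\eta)$.*

*Proof of Lemma 3.3.* Multiplication operators are immediate, so let $A=f(\hat Q)$. Write $f_n$ for the Taylor coefficients of $f$ at $q$, and $f_{<N}$ for the Taylor polynomial. There is a $B$ such that $|f_n|\le B^{n+1}$ and, for all large $N$,
$$|f(x)-f_{<N}(x)|\le B^{N+1}|x-q|^N\qquad(x\in\mathbb R). \tag{3.7}$$
Near $q$ this is analyticity. Away from $q$ it follows by bounding $f$ and each term of $f_{<N}$ separately.

Apply Lemma 3.2 with $\theta=e^{-2}/B$. The operator $M_n(t)=\sum_kt^kM_{n,k}$ is a polynomial in $t$, and $M_{n,k}$ has order at most $k$. Cauchy's inequality in $t$ gives $\|M_{n,k}\|\le\theta^n(n/\epsilon)^k$. Using $n^k\le k!\,e^n$, we see that
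$$L_k=\sum_nf_nM_{n,k}$$
converges, with $\|L_k\|\le Ck!\,\epsilon^{-k}$. So $L$ is a Gevrey operator. Property (b) holds for each $M_n$, hence for the sum.

Set $N=\lceil\epsilon'/t\rceil$ with a small $\epsilon'\le\epsilon/2$, and let $J\ge0$. For $n<N$, estimate the geometric tail $k\ge J$ of $M_n(t)$. For $n\ge N$, estimate the $J$ terms with $k<J$, using $nt\ge\epsilon'$. This gives
$$\Big\|\sum_{n<N}f_nM_n(t)-\sum_{k<J}t^kL_k\Big\|\le B(J+2)\sum_ne^{-2n}\Big(\frac{nt}{\epsilon'}\Big)^J\le C^{J+1}J!\,t^J .$$
Thus $\sum_{n<N}f_nM_n(t)a$ is an analytic symbol with the coefficients stated in (a).

Up to a negligible error, the given packet is $\phi=\chi_{N'}e^{S/t}a$ with $N'=2N\deg Q$. Where the cutoff equals one,
$$f_{<N}(\hat Q)\phi=e^{S/t}\sum_{n<N}f_nM_n(t)a .$$
Elsewhere $f_{<N}(\hat Q)\phi$ is negligible by (3.5). Finally, $\hat Q$ commutes with $\hat p^2$, so the spectral theorem, (3.7) and (3.5) give
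$$\|(f-f_{<N})(\hat Q)\phi\|_s\le B^{N+1}\|(\hat Q-q)^N\phi\|_s\le C_s\,e^{-2\epsilon'/t}\sup_{h\in\operatorname{supp}\chi_{N'}}|e^{S/t}| .$$
For $w$ near $g_0$ the supremum is at most $e^{(\nu+\epsilon')/t}$. This error is therefore negligible too.

Now use induction on the expression for $A$. Sums, products and multiples are clear. In a commutator the zeroth coefficient of the amplitude vanishes, so division by $it$ again gives an analytic symbol. This proves (a). For (b), the leading symbol of $[L_i,L_j']/i$ is $\{\ell_i,\ell_j'\}$. The shift $\eta\mapsto iXS+\eta$ is a translation by a closed one-form, so it preserves Poisson brackets. $\Box$

The constants in Lemmas 3.2 and 3.3 depend only on bounds for the data. They are therefore uniform, and $L$ is continuous, when $m$ and $S$ vary in a compact continuous family.

### 3.3 Matrix Elements and Transition Amplitudes

Let $H$ be admissible and symmetric on $C^\infty(K)$. By Lemma 3.3 and (B), $H_{\rm cl}$ is a limit of expectation values, so it is real at regular points. Let $m(\tau)$, $0\le\tau\le T$, solve $\dot F=\{F,H_{\rm cl}\}$ with $m(0)=m_0$. Assume that $H$ is regular along this trajectory, and denote its labels by $g(\tau)$.

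Let $\mathbf H$ be any self-adjoint extension of $H$. It may act in a larger Hilbert space, and such extensions always exist.

**Lemma 3.4.** *There are wave packets $\phi(\tau)$ at $m(\tau)$, with non-zero leading amplitude, such that uniformly in $\tau$ and in $w$ near $g_0$*
$$\|t^{d/2}e^{-i\tau\mathbf H/t}\psi_w-\phi(\tau)\|=O(e^{(\nu-c)/t}).$$

*Proof of Lemma 3.4.* Solve
$$i\partial_\tau S=H_{\rm cl}(h,iXS)$$
by characteristics, starting from the phase of Lemma 3.1. The graph of $iXS$ is the image of $\{(U,P):e^{-iP}U=w\}$ under the complexified flow. Along a characteristic,
$$\frac{dS}{d\tau}=-i\big(P\cdot\dot UU^{-1}+H_{\rm cl}\big). \tag{3.8}$$

No caustic occurs near $m(\tau)$, by the usual Gaussian beam argument [12]. Indeed, a complex Lagrangian plane is a graph with $\operatorname{Re}\operatorname{Hess}S<0$ exactly when the Hermitian form induced by the symplectic form is definite on it, with the appropriate sign. The real linearized flow preserves this form. Also, (3.8) is imaginary along $m(\tau)$. Hence $S(\tau)$ is a phase at $m(\tau)$.

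With $L(\tau)$ from Lemma 3.3, the amplitude must formally satisfy
$$i\partial_\tau a=\sum_{k\ge1}t^{k-1}L_k(\tau)a .$$
By part (b), the first order part of $L_1$ is transport along the characteristics. Label points by their initial values on these curves, and divide $a$ by the non-vanishing solution of the leading equation. On a fixed polydisc this gives
$$\partial_\tau\tilde a=\sum_{k\ge1}t^kL'_{k+1}(\tau)\,\tilde a,$$
where the $L'_k$ satisfy (3.3) uniformly in $\tau$.

The coefficient $\tilde a_k(\tau)$ is a sum of at most $2^k$ time-ordered integrals of
$$L'_{k_1+1}\cdots L'_{k_n+1}\,\tilde a_j(0),\qquad k_i\ge1,\quad j+k_1+\dots+k_n=k .$$
Put $l=k-j+n\le2k$. Fix a margin in the radii, and spend the fraction $(k_i+1)/l$ of it on the $i$-th factor. By (3.3), each integral is at most
$$\frac{T^n}{n!}\,C^{k+1}j!\,k^{k-j+n}\le C^{k+1}k^ke^{Tk}.$$
So $|a_k|\le C^{k+1}k!$. The transport equation gives the same bound for $\partial_\tau a_k$.

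Realize these coefficients by (A), and put $\phi(\tau)=\chi e^{S/t}a$ with a cutoff moving along the trajectory. By Lemma 3.3, $(H-it\partial_\tau)\phi$ is a wave packet all of whose coefficients vanish. It is therefore negligible. The claim follows by integrating
$$\partial_\tau\big(e^{i\tau\mathbf H/t}\phi\big)=\tfrac it\,e^{i\tau\mathbf H/t}(H-it\partial_\tau)\phi. \qquad\Box$$

We arrive at the first main theorem.

**Theorem 3.1.** *Let $H$, $\mathbf H$ and $m(\tau)$ be as above, and let $A$ be admissible and regular at $m(T)$. There is a $t$-independent neighbourhood of $(g(T),g_0)$ in which the following holds. For each $(z,w)$ there is a unique complex trajectory near $m(\tau)$ with*
$$e^{-iP(0)}U(0)=w,\qquad U(T)^{-1}e^{-iP(T)}=z^*. \tag{3.9}$$
*Define its action by*
$$\mathcal S_T(z,w)=\tfrac12P(0)^2+\tfrac12P(T)^2-i\int_0^T\big(P\cdot\dot UU^{-1}+H_{\rm cl}\big)\,d\tau. \tag{3.10}$$
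*Then*
$$\langle\psi_z,e^{-iT\mathbf H/t}\psi_w\rangle=t^{-d/2}e^{\mathcal S_T(z,w)/t}\,b(z,w;t),$$
*where $b$ is an analytic symbol in $(z^*,w)$ with $b_0\ne0$. Moreover,*
$$\frac{\langle A^\dagger\psi_z,e^{-iT\mathbf H/t}\psi_w\rangle}{\langle\psi_z,e^{-iT\mathbf H/t}\psi_w\rangle}$$
*is an analytic symbol with leading term $A_{\rm cl}(U(T),P(T))$. The coefficients do not depend on the extension $\mathbf H$.*

*Proof of Theorem 3.1.* By Lemma 3.4 we may replace the numerator by $t^{-d/2}\langle\psi_z,A\phi(T)\rangle$. By Lemma 3.3, $A\phi(T)$ is a wave packet with the phase $S(T)$. Its leading amplitude is that of $\phi(T)$ multiplied by $A_{\rm cl}(h,iXS)$.

Apply Lemma 3.1 at $m(T)$. The function $\overline{\psi_z(h)}=\rho_t(hz^*)$ has the phase $\tilde S=\tilde Z^2/2$, where $e^{-i\tilde Z}=hz^*$ and $iX_a\tilde S=-\tilde Z_a$. At $(z,w)=(g(T),g_0)$, the sum $S(T)+\tilde S$ satisfies the hypotheses of (B).

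Its critical point is given by $iXS=\tilde Z$, which is (3.9). By (3.8) the critical value is (3.10). All discarded terms are $O(e^{(\operatorname{Re}\mathcal S_T(g(T),g_0)-c)/t})$. On a smaller neighbourhood they are exponentially small relative to $e^{\mathcal S_T(z,w)/t}$, and so are absorbed into the symbol. Now apply (B) and divide, using (A). $\Box$

For $T=0$, condition (3.9) reduces to (2.1), and we obtain the direct extension of the theorems of [1].

**Corollary 3.1.** *Let $A$ be admissible and regular at $m_0$. For $z,w$ in a $t$-independent neighbourhood of $g_0$ and all $N\ge0$,*
$$\Big|\frac{\langle\psi_z,A\psi_w\rangle}{\langle\psi_z,\psi_w\rangle}-\sum_{k<N}t^kA_k(z,w)\Big|\le C^{N+1}N!\,t^N,\qquad A_0(z,w)=A_{\rm cl}(m(z,w)). \tag{3.11}$$
*For $N=\lfloor1/(eCt)\rfloor$ the error is $O(e^{-c/t})$.*

The states are products over edges. The quotient in (3.11) therefore involves only the edges on which $A$ acts, and its constants do not depend on the rest of the graph. For $T>0$, the constants in Theorem 3.1 may depend on the graph and on $T$.

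The evaluation at the complex point $m(z,w)$ is essential. With the classical value at $z$ in its place, as in Theorems 3.2 and 3.3 of [1], the error does not in general tend to zero for $z\ne w$.

## 4 The Range of Validity for the Volume Operator

Let $\hat Q$ be a flux polynomial and $0<r<1$. We study
$$R_t(z,w)=\frac{\langle\psi_z,|\hat Q|^r\psi_w\rangle}{\langle\psi_z,\psi_w\rangle}$$
near a point $m_0$ with $Q(m_0)=0$ and $dQ(m_0)\ne0$. The volume is the case $r=1/2$. At a vertex of a cubic graph, $Q$ is proportional to the determinant of the triad, and the condition says that the triad has rank two.

### 4.1 Complex Time

Let $\Sigma(\sigma;z,w)$ be the action (3.10) for $H=\hat Q$ at the small complex time $T=-i\sigma$. It satisfies
$$\partial_\sigma\Sigma=-Q, \tag{4.1}$$
where $Q$ is evaluated on the trajectory (3.9). With $\Pi=1_{[-1,1]}(\hat Q)$, define the entire function
$$W(\sigma;z,w)=\langle\psi_z,\Pi e^{-\sigma\hat Q/t}\psi_w\rangle .$$
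Inserting $\Pi$ changes $\psi_w$ and $|\hat Q|^r\psi_w$ only negligibly. This follows from Lemma 3.3, applied to functions that vanish near $0$.

**Lemma 4.1.** *For $|\sigma|\le\sigma_1$ with $\sigma_1$ small, and for $z,w$ near $g_0$,*
$$W=t^{-d/2}e^{\Sigma/t}\,b(\sigma,z,w;t),$$
*where $b$ is an analytic symbol with $b_0\ne0$. Moreover, $v:=\partial_\sigma^2\Sigma(0;g_0,g_0)>0$.*

*Proof of Lemma 4.1.* For $H=\hat Q$, the equations in Lemma 3.4 are holomorphic in $\tau$. The same estimates solve them on a complex disc. Applying (B) with $\sigma$ as a further parameter gives a function $\tilde W$ of the asserted form.

For imaginary $\sigma$, Lemma 3.4 gives $W-\tilde W=O(e^{(2\nu-c)/t})$. On the whole disc both functions are $O(e^{C/t})$. The two-constants theorem then gives $W-\tilde W=O(e^{(2\nu-c/2)/t})$ on a smaller disc. Since $\Sigma(0;g_0,g_0)=2\nu$, this difference is absorbed into $b$ after shrinking once more.

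Differentiating $\log W$ twice shows that $\hat Q$ has variance $vt+O(t^2)$ in the state $\psi_{g_0}$. Choose a flux or a real holonomy function $B$ with $\{Q,B\}(m_0)\ne0$. By Corollary 3.1, $B$ has variance $O(t)$, while $|\langle[\hat Q,B]\rangle|\ge ct$. The uncertainty relation forces $v>0$. $\Box$

Reduce $\sigma_1$ and choose a neighbourhood $\mathcal N$ of $g_0$ so that $\operatorname{Re}\partial_\sigma^2\Sigma\ge v/2$. For small $\mathcal N$, the function $\Sigma(\cdot\,;z,w)$ has a unique critical point $\sigma_*(z,w)$, with $|\sigma_*|\le\sigma_1/8$. Denote the critical value by $\Sigma_*(z,w)$.

On the diagonal, $\Sigma$ is real and convex for real $\sigma$. By (4.1), $\sigma_*(z,z)$ is real and has the sign of $Q(z)$. Define
$$\begin{aligned}
D(z,w)&=\tfrac12\Sigma(0;z,z)+\tfrac12\Sigma(0;w,w)-\operatorname{Re}\Sigma(0;z,w),\\
I(z)&=\tfrac12\big[\Sigma(0;z,z)-\Sigma_*(z,z)\big],\\
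\mathcal E(z,w)&=D(z,w)-I(z)-I(w).
\end{aligned}$$

The normalized overlap is of size $e^{-D/t}$. The quantity $2I(z)$ is the Chernoff exponent for measuring $\hat Q$ with the wrong sign in the state $\psi_z$. As $z\to g_0$, we have $I(z)=(1+o(1))\,Q(z)^2/4v$.

Take a real point near $m_0$ with $Q=0$. Continue its orbit under the flow of $Q$ to small complex times, and call it $(U(\tau),P(\tau))$. The complex curve
$$g(\tau)=e^{-iP(\tau)}U(\tau)$$
will be called a *leaf*.

**Lemma 4.2.** *Let $w=g(\tau_1)$ and $z=g(\tau_2)$ lie on one leaf. Then*
$$\sigma_*(z,w)=i(\bar\tau_2-\tau_1),\qquad \operatorname{Re}\Sigma_*(z,w)=\tfrac12\Sigma_*(z,z)+\tfrac12\Sigma_*(w,w).$$

*Proof of Lemma 4.2.* The orbit is real at real times, so $g(\tau_2)^*=U(\bar\tau_2)^{-1}e^{-iP(\bar\tau_2)}$. Hence the piece of the orbit from $\tau_1$ to $\bar\tau_2$ solves (3.9). It has $Q=0$, so (4.1) gives the first formula.

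By (3.10), $\Sigma_*(z,w)=J(\tau_1)+\overline{J(\tau_2)}$, where
$$J(\tau)=\tfrac12P(\tau)^2+i\int_0^\tau P\cdot\dot UU^{-1}\,d\tau' .$$
The second formula follows. $\Box$

### 4.2 The Threshold

We can now prove the second main theorem. Replacing $Q$ by $-Q$ covers the opposite orientation.

**Theorem 4.1.** *If $\mathcal N$ is small enough, the following holds for all $z,w\in\mathcal N$ with $Q(z)>0$ and $Q(w)>0$.*

*i) If $D(z,w)<I(z)+I(w)$, then $\operatorname{Re}Q(m(z,w))>0$ and, locally uniformly,*
$$R_t(z,w)=Q(m(z,w))^r+O(t).$$

*ii) If $D(z,w)>I(z)+I(w)$ and $z,w$ lie on one leaf, then for small $t$*
$$c\,t^{r+1/2}e^{\mathcal E/t}\le|R_t(z,w)|\le C\,t^{r+1/2}e^{\mathcal E/t},$$
*with constants depending on the pair.*

*iii) Pairs as in ii), with $\operatorname{Re}Q(m(z,w))>0$, occur arbitrarily close to $(g_0,g_0)$. Every neighbourhood of such a pair contains a set of positive measure on which $\limsup_{t\to0}t\log|R_t|>0$.*

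*Proof of Theorem 4.1.* Put
$$\alpha=\tfrac12\sigma_*(z,z),\qquad\beta=\tfrac12\sigma_*(w,w),\qquad\sigma_0=\alpha+\beta>0,$$
and
$$\phi_z=\Pi e^{-\alpha\hat Q/t}\psi_z,\qquad\phi_w=\Pi e^{-\beta\hat Q/t}\psi_w .$$
Write $W(\sigma)=W(\sigma;z,w)$. For all real $s$,
$$W(\sigma_0+is)=\langle\phi_z,e^{-is\hat Q/t}\phi_w\rangle .$$
By Lemma 4.1,
$$\|\phi_z\|\,\|\phi_w\|\asymp|W(0)|\,e^{\mathcal E/t}, \tag{4.2}$$
where $\asymp$ denotes two-sided bounds with constants uniform on $\mathcal N$.

For real $y$ we have
$$|y|^r=c_r\int_{\mathbb R}(1-e^{-isy})|s|^{-1-r}ds,\qquad c_r=\frac{\Gamma(1+r)\sin(\pi r/2)}{\pi}.$$
In the variable $\sigma=is$, deform each half-line into $[0,\sigma_0]$ followed by a vertical ray. This gives
$$|y|^r=\frac r{\Gamma(1-r)}\int_0^\infty\big(1-1_{\sigma<\sigma_0}e^{-\sigma y}\big)\frac{d\sigma}{\sigma^{1+r}}-\int_{\mathbb R}\kappa(s)e^{-(\sigma_0+is)y}\,ds,$$
where $\kappa(s)=c_r(|s|-i\sigma_0\operatorname{sgn}s)^{-1-r}$.

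Insert $y=\hat Q/t$. The omission of $1-\Pi$ costs only $O(e^{-c/t})$, so $R_t=R'_t-R''_t+O(e^{-c/t})$, with
$$R_t'=\frac r{\Gamma(1-r)}\int_0^\infty\Big(1-1_{t\lambda<\sigma_0}\frac{W(t\lambda)}{W(0)}\Big)\frac{d\lambda}{\lambda^{1+r}},\qquad R_t''=\frac{t^r}{W(0)}\int_{\mathbb R}\kappa(s)W(\sigma_0+is)\,ds .$$
Finally, let $F(\sigma)=\operatorname{Re}[\Sigma(\sigma)-\Sigma(0)]$. It is convex on $[0,\sigma_0]$ and vanishes at $0$.

*Part i).* By the Schwarz inequality and (4.2), $R_t''=O(e^{\mathcal E/t})$ and $F(\sigma_0)\le\mathcal E<0$. Convexity gives $F(\sigma)\le-c\sigma$ on $[0,\sigma_0]$.

In particular, $\zeta=Q(m(z,w))=-\partial_\sigma\Sigma(0)$ has real part at least $c$. For $t\lambda\le\sigma_0$, Lemma 4.1 then yields
$$\Big|\frac{W(t\lambda)}{W(0)}-e^{-\lambda\zeta}\Big|\le Ct(\lambda+\lambda^2)e^{-c\lambda}.$$
Since
$$\frac r{\Gamma(1-r)}\int_0^\infty(1-e^{-\lambda\zeta})\lambda^{-1-r}d\lambda=\zeta^r,$$
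we obtain $R'_t=\zeta^r+O(t)$.

*Part ii).* By Lemma 4.2, $\sigma_*=\sigma_0+is_*$ with $s_*$ real, and $F(\sigma_*)=\mathcal E$. For $|s|\le\sigma_1/2$,
$$F(\sigma_0+is)\le\mathcal E-v(s-s_*)^2/4. \tag{4.3}$$
We have $s_*\ne0$. Otherwise $\sigma_0$ would minimize $F$ on the real axis, giving $\mathcal E\le0$.

By (4.3) and convexity, $F\le\mathcal E-c$ on $[0,\sigma_0]$. Hence $R_t'=O(t^{-1}e^{(\mathcal E-c)/t})$, which is smaller than the claimed order.

To evaluate $R_t''$, fix a smooth function $\chi(s)$ that equals one for $|s|\le\sigma_1/4$ and is supported in $|s|\le\sigma_1/2$. By (4.3), Laplace's method gives
$$\int\kappa\chi\,W(\sigma_0+is)\,ds=\kappa(s_*)\sqrt{\frac{2\pi t}{\partial_\sigma^2\Sigma(\sigma_*)}}\;W(\sigma_*)\,(1+o(1)).$$
For small $t$, its modulus is therefore
$$\asymp|\sigma_*|^{-1-r}\sqrt t\;\|\phi_z\|\,\|\phi_w\|. \tag{4.4}$$

The remaining part of the integral involves the flow of $\hat Q$ at arbitrarily long times, so we estimate it spectrally. It equals $\langle\phi_z,k(\hat Q/t)\phi_w\rangle$, where
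$$k(y)=\int\kappa(1-\chi)e^{-isy}ds,\qquad|k(y)|\le\frac{C}{1+y^2},$$
uniformly in $\sigma_0$.

Convolving $(1+y^2)^{-1}$ with a Fejér kernel and multiplying by a constant gives a majorant
$$\Theta(y)=\int\tilde\Theta(s)e^{-isy}ds\ge\frac1{1+y^2},$$
with $\tilde\Theta$ bounded and supported in $|s|\le\sigma_1/2$. Since $2\beta=\sigma_*(w,w)$, Lemma 4.1 gives
$$\langle\phi_w,\Theta(\hat Q/t)\phi_w\rangle=\int\tilde\Theta(s)\,W(2\beta+is;w,w)\,ds\le C\|\phi_w\|^2\int e^{-vs^2/4t}ds\le C\sqrt t\,\|\phi_w\|^2 .$$
The same holds for $z$. By the Schwarz inequality, the remaining part is at most $C\sqrt t\,\|\phi_z\|\|\phi_w\|$, with $C$ uniform on $\mathcal N$.

For small $\mathcal N$ the factor $|\sigma_*|^{-1-r}$ is large, so (4.4) dominates. Together with (4.2) this proves ii).

*Part iii).* On the leaf through $g_0$, take $w=g(i\beta)$ and $z=g(s+i\alpha)$ with small $\alpha,\beta>0$. Lemma 4.2 shows that $Q(z),Q(w)>0$ and $\sigma_*=\alpha+\beta+is$. Taylor expansion at $\sigma_*$ gives
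$$\mathcal E=\tfrac v2\big[s^2-(\alpha+\beta)^2\big]+o(|\sigma_*|^2),\qquad Q(m(z,w))=v\sigma_*(1+o(1)).$$
The choice $s=2(\alpha+\beta)$ provides the required pairs.

The functions $t\log|R_t|$ are plurisubharmonic in $(z^*,w)$ and uniformly bounded above. At such a pair they converge to $\mathcal E>0$. Apply the sub-mean-value inequality on a small ball, and then Fatou's lemma along any sequence $t\to0$. The upper limit has positive mean, so it is positive on a set of positive measure. $\Box$

On each leaf, the threshold $D=I(z)+I(w)$ thus separates classical behaviour from exponential divergence. We do not claim divergence at every pair with $\mathcal E>0$ off the leaves. Nor does Theorem 4.1 cover degenerate points with $dQ=0$.

## Appendix A: The $U(1)$ Case

Take one edge, $\hat Q=\hat p$, and labels $z=e^{p+i\theta}$, $w=e^{p'+i\theta'}$. Then
$$\langle\psi_z,f(\hat p)\psi_w\rangle=\sum_{n\in\mathbb Z}f(nt)\,e^{-tn^2+2nP},\qquad P=\frac{p+p'}2+i\,\frac{\theta'-\theta}2 .$$

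### A.1 The Threshold

Poisson summation gives $\Sigma(\sigma)=(P-\sigma/2)^2$. Hence $v=1/2$, $\sigma_*=2P$, and
$$D=\frac{(p-p')^2+(\theta-\theta')^2}4,\qquad I(z)=\frac{p^2}2,\qquad\mathcal E=-\operatorname{Re}P^2 .$$
There is a single leaf.

For small labels with $p,p'>0$, Theorem 4.1 says that the quotient for $|\hat p|^r$ tends to $P^r$ if $|\theta-\theta'|<p+p'$. It diverges like $t^{r+1/2}e^{\mathcal E/t}$ if $|\theta-\theta'|>p+p'$. The quotient for $\hat p$ itself tends to $P\ne0$ in both cases.

### A.2 Divergence of the Expansion

For $z=w$ and $p>0$, Poisson summation shows that the central moments of $\hat p$ are, up to exponentially small terms, those of a Gaussian of variance $t/2$. By (3.7), the coefficients in (3.11) for $A=|\hat p|^r$ are
$$A_k=\frac{r(r-1)\cdots(r-2k+1)}{4^k\,k!}\,p^{r-2k}.$$
Thus $|A_{k+1}/A_k|\sim k/p^2$. The series diverges for every $t>0$, and the factor $N!$ in Corollary 3.1 cannot be replaced by any smaller power of $N!$.

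## References

[1] T. Thiemann, O. Winkler, *Gauge field theory coherent states (GCS): III. Ehrenfest theorems*, hep-th/0005234.

[2] B. C. Hall, J. Funct. Anal. 122 (1994) 103.

[3] A. Ashtekar, J. Lewandowski, D. Marolf, J. Mourão, T. Thiemann, J. Funct. Anal. 135 (1996) 519; T. Thiemann, O. Winkler, Class. Quantum Grav. 18 (2001) 2561.

[4] A. Ashtekar, J. Lewandowski, Adv. Theor. Math. Phys. 1 (1998) 388.

[5] T. Thiemann, gr-qc/9606089; K. Giesel, T. Thiemann, gr-qc/0607099 and arXiv:0711.0119.

[6] K. Giesel, T. Thiemann, *Algebraic quantum gravity III. Semiclassical perturbation theory*, gr-qc/0607101.

[7] K. Liegener, E.-A. Zwicknagel, arXiv:2001.00032; C. Zhang, S. Song, M. Han, Phys. Rev. D 105 (2022) 064008.

[8] K. Giesel, D. Winnekens, arXiv:2109.07450.

[9] M. Han, H. Liu, arXiv:1910.03763 and arXiv:2005.00988.

[10] H. Li, H. Liu, *Beyond expectation values: generalized semiclassical expansions for matrix elements of gauge coherent states*, arXiv:2603.29826; see also arXiv:2603.29839.

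[11] L. Boutet de Monvel, P. Krée, Ann. Inst. Fourier 17 (1967) 295; J. Sjöstrand, *Singularités analytiques microlocales*, Astérisque 95 (1982).

[12] J. Ralston, *Gaussian beams and the propagation of singularities*, MAA Stud. Math. 23 (1982) 206.

[13] G. Hagedorn, A. Joye, Commun. Math. Phys. 207 (1999) 439.

[14] O. Rouby, J. Sjöstrand, S. Vũ Ngọc, arXiv:1808.00199; A. Deleporte, arXiv:1812.07202; L. Charles, arXiv:1912.06819; A. Deleporte, Y. Le Floch, arXiv:2504.00965.

[15] S. Zelditch, P. Zhou, arXiv:1604.06655; O. Shabtai, arXiv:2401.15416.

[16] H. Urakawa, Osaka J. Math. 12 (1975) 285; B. C. Hall, Commun. Math. Phys. 184 (1997) 233.

[17] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer, 1983.
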